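\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\In}{\subseteq}

\title{Stashing Open Covers and the Collapse of the $m$-$C$ Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An open cover can be read as a problem: given a point, name a member of the cover
that contains it. Stashing, an operation introduced by Brattka in Weihrauch
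complexity, asks for answers to a sequence of instances such that at least one
answer is right. Continuous solvability of stashed covers is a classical theme of
dimension theory. It amounts to weak infinite-dimensionality for covers with two
members, to Fedorchuk's property $m$-$C$ for covers with $m$ members, and to
property $C$ for arbitrary covers. Fedorchuk asked whether the classes of
$m$-$C$-spaces are distinct. We prove that they all coincide, for arbitrary
topological spaces. We also determine exactly where this collapse ends. If the
$n$--th cover may have $h(n)$ members, then the resulting property $h$-$C$ is
equivalent to weak infinite-dimensionality if and only if $h$ does not tend to
infinity, and the same holds within compact metric spaces. On the other hand, no
growth rate is fast enough to imply property $C$. Finally, for every $h$ we obtain
an open map with zero-dimensional fibers from a strongly infinite-dimensional
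compactum onto an $h$-$C$ compactum. In particular, weak infinite-dimensionality of
compacta is not inherited by preimages under light maps.
\end{abstract}

\maketitle

\section{Introduction}

Several of the main notions of infinite-dimensional dimension theory have a common
form. One is given a sequence of open covers and has to select a disjoint family
from each, so that the selected families together cover the space. The notions
differ in how large the given covers may be.

We write $\IN=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. A \emph{compactum} is a compact
metrizable space, and a \emph{bound} is a function $h:\IN\to\{2,3,\dots\}$.

\begin{defi}[Property $h$-$C$]
\label{def:hC}
Let $h$ be a bound. A topological space $X$ is an \emph{$h$-$C$-space} if for every
sequence $(\UU_n)$ of open covers of $X$ with $|\UU_n|\leq h(n)$ there are families
$\VV_n$ of pairwise disjoint open sets such that each member of $\VV_n$ is contained
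in a member of $\UU_n$ and $\bigcup_n\VV_n$ covers $X$.
\end{defi}

If the restriction on $|\UU_n|$ is dropped, one obtains the \emph{$C$-spaces} of
Haver~\cite{Hav74} and of Addis and Gresham~\cite{AG78}. For a constant bound $m$ one
obtains the \emph{$m$-$C$-spaces} of Fedorchuk~\cite{Fed07a}. A normal space is a
$2$-$C$-space exactly if it is \emph{weakly infinite-dimensional} in the sense of
Alexandroff, i.e., if every sequence of pairs of disjoint closed sets admits
partitions with empty intersection. Otherwise it is called \emph{strongly
infinite-dimensional}. We refer to \cite{Eng95,Fed07a} for background. The
definitions yield a chain of classes
\[
2\text{-}C\supseteq3\text{-}C\supseteq4\text{-}C\supseteq\dots\supseteq C.
\]
Fedorchuk extended the main results on weakly infinite-dimensional spaces to all
members of this chain and raised the following question~\cite{Fed07a,Fed07b}.

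\begin{qu}[Fedorchuk]
\label{qu:Fedorchuk}
Do the classes of $m$-$C$-spaces for finite $m\geq2$ coincide, at least for compacta?
\end{qu}

These classes have since been treated as potentially different, for instance in work
on hyperspaces and on function spaces~\cite{Sta12,Kru12,EV24}.

Our approach comes from Weihrauch complexity. Brattka~\cite{Bra21} defined the
\emph{stashing} $\Sigma f$ of a multi-valued problem $f$. Its instances are sequences
$(x_n)$ of instances of $f$, and a solution is any sequence $(y_n)$ with
$y_n\in f(x_n)$ for some $n$. The remaining components may be wrong, or they may take
a dummy value $\bot$. He proved that stashing is idempotent and that it can erase the
differences in an infinite hierarchy: certain strictly monotone chains of finite
choice problems stash to a single degree. In Section~\ref{sec:stashing} we express
Definition~\ref{def:hC} in terms of stashing. In Section~\ref{sec:collapse} we use two
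nested stashes to answer Question~\ref{qu:Fedorchuk}, without any separation axiom.

\begin{thm}[Collapse]
\label{thm:collapse}
Every $2$-$C$-space is an $m$-$C$-space for every $m\geq2$.
\end{thm}

The proof is short, and one might hope to push it to slowly growing bounds. The larger
part of this article shows that this is impossible for every bound that tends to
infinity.

\begin{thm}[Phase transition]
\label{thm:transition}
For every bound $g$ the following are equivalent:
\begin{enumerate}
\item every $2$-$C$-space is a $g$-$C$-space,
\item every weakly infinite-dimensional compactum is a $g$-$C$-space,
\item $\liminf_{n\to\infty}g(n)<\infty$.
\end{enumerate}
\end{thm}

A compactum is a $C$-space if and only if it is an $h$-$C$-space for all bounds $h$.
No single bound suffices here, so beyond the transition there is a proper hierarchy.

\begin{thm}[Hierarchy of growth rates]
\label{thm:hierarchy}
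For every bound $h$ there are a bound $g\geq h$ and an $h$-$C$ compactum that is not a
$g$-$C$-space.
\end{thm}

Thus, for compacta and every bound $h$ that tends to infinity, the picture is
\[
2\text{-}C=3\text{-}C=4\text{-}C=\dots\supsetneq h\text{-}C\supsetneq C.
\]
We prepare the cohomological tools in Section~\ref{sec:obstructions}, construct the
required spaces in Section~\ref{sec:construction}, and derive
Theorems~\ref{thm:transition} and~\ref{thm:hierarchy} in Section~\ref{sec:transition}.

The same spaces settle a question on \emph{light} maps, i.e., continuous maps with
zero-dimensional fibers. The following results of Hattori and Yamada~\cite{HY89} and
of R.~Pol~\cite[Theorem~4.1]{Pol96} describe the background.

\begin{fact}[Preimages]
\label{fact:preimages}
Let $f:Z\to X$ be a light map between compacta. Then $Z$ is weakly
infinite-dimensional in each of the following cases:
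\begin{enumerate}
\item $X$ is a $C$-space,
\item $X$ is weakly infinite-dimensional and all fibers of $f$ are countable.
\end{enumerate}
\end{fact}

This leaves the question whether weak infinite-dimensionality of $X$ alone is enough,
to which we know of no published answer. In Section~\ref{sec:light} we prove that not
even property $h$-$C$ is enough, however fast $h$ grows.

\begin{thm}[Light maps]
\label{thm:light}
For every bound $h$ there is an open light map from a strongly infinite-dimensional
compactum onto an $h$-$C$ compactum.
\end{thm}

Our examples are, in particular, weakly infinite-dimensional compacta without
property~$C$. We claim no priority for this bare separation. It was announced by Borst
in a preprint~\cite{Bor} that we have not seen and do not use, although later articles
such as \cite{Sta12} list it as open. Our concern is the size of the covers and the
existence of the light map.

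Some ingredients of the construction are familiar from other contexts. Assigning
different tasks to different levels of one real function is in the spirit of Rubin,
Schori and Walsh~\cite{RSW79}. Obstructing covers by cup products is the classical
Lusternik--Schnirelmann argument. The vanishing of the highest Steenrod squares on
iterated suspensions, and its behavior under extensions, is the idea behind the
nilpotent filtration of unstable modules (see \cite{Sch94}). Apart from standard
properties of cohomology, all proofs are self-contained.

\section{Stashing of Open Covers}
\label{sec:stashing}

For a finite set $A$ we let $A_\bot:=A\cup\{\bot\}$, where the open sets are the
subsets of $A$ and $A_\bot$ itself. A continuous map $\sigma:X\to A_\bot$ is the same
thing as a family $(\sigma^{-1}\{c\})_{c\in A}$ of pairwise disjoint open sets. The
space $A_\bot$ takes the role of the completion in \cite{Bra21}, in the version with
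partial functions from \cite[Section~7]{Bra21}. By an \emph{$A$--cover} of $X$ we mean
an open cover $(U_c)_{c\in A}$, whose members may be empty or repeated.

\begin{defi}[Stash]
\label{def:stash}
Let $I$ be countable and let $(U_{n,c})_{c\in A_n}$ be an $A_n$--cover of $X$ for each
$n\in I$. A \emph{stash} for these covers is a family of continuous maps
$\sigma_n:X\to(A_n)_\bot$ such that
\[
(\forall x\in X)(\exists n\in I)\;
\bigl(\sigma_n(x)\neq\bot\text{ and }x\in U_{n,\sigma_n(x)}\bigr).
\]
\end{defi}

In other words, a stash is a continuous selection for the stashing of the problems
$x\mapsto\{c:x\in U_{n,c}\}$, all evaluated at the same point. Unlike a realizer in
Weihrauch complexity, it has to depend on the point itself and not on a name of it.
For this reason the results of \cite{Bra21} serve as a guide, but cannot be applied
directly.

\begin{prop}[Property $h$-$C$ via stashing]
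\label{prop:stash}
A space $X$ is an $h$-$C$-space if and only if every sequence of $[h(n)]$--covers of
$X$ has a stash.
\end{prop}
\begin{proof}
Given a stash $(\sigma_n)$, the families
$\VV_n:=\{\sigma_n^{-1}\{c\}\cap U_{n,c}:c\in[h(n)]\}$ satisfy
Definition~\ref{def:hC}. Conversely, let families $\VV_n$ as in that definition be
given. On each $V\in\VV_n$ we let $\sigma_n$ take the least value $c$ with
$V\In U_{n,c}$, and outside of $\bigcup\VV_n$ we let it take the value $\bot$. This
is a stash.
\end{proof}

The advantage of this formulation is that $\sigma_n$ is allowed to give wrong answers.
Hence one answer can be submitted to infinitely many covers at once, as long as it is
right for one of them.

\section{The Collapse of the Finite Hierarchy}
\label{sec:collapse}

We arrange a sequence of covers as a double sequence, as in the proof that stashing is
idempotent~\cite[Section~2]{Bra21}, and we split each answer into two parts. One stash
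in every row supplies the first parts. A further stash supplies a common second part
for each entire row.

\begin{prop}[Multiplication of bounds]
\label{prop:multiplication}
If $X$ is an $m$-$C$-space and a $k$-$C$-space, then $X$ is an $mk$-$C$-space.
\end{prop}
\begin{proof}
We use Proposition~\ref{prop:stash}. After reindexing, we are given
$([m]\times[k])$--covers $(U_{\ell,n,c,d})_{(c,d)}$ for $(\ell,n)\in\IN^2$.

For each fixed $\ell$ we choose a stash $(\sigma_{\ell,n})_{n\in\IN}$ for the sequence
of $[m]$--covers $(\bigcup_{d\in[k]}U_{\ell,n,c,d})_{c\in[m]}$, $n\in\IN$. For
$d\in[k]$ we consider the open set
\[
W_{\ell,d}:=\bigcup_{n\in\IN}\ \bigcup_{c\in[m]}
\bigl(\sigma_{\ell,n}^{-1}\{c\}\cap U_{\ell,n,c,d}\bigr).
\]
By the definition of a stash, $(W_{\ell,d})_{d\in[k]}$ is a $[k]$--cover of $X$ for
every $\ell$. Let $(\eta_\ell)_{\ell\in\IN}$ be a stash for these covers. We define
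continuous maps $\rho_{\ell,n}:X\to([m]\times[k])_\bot$ by
\[
\rho_{\ell,n}(x):=
\begin{cases}
(\sigma_{\ell,n}(x),\eta_\ell(x))&\text{if both components differ from $\bot$,}\\
\bot&\text{otherwise.}
\end{cases}
\]
Let $x\in X$. There is an $\ell$ with $d:=\eta_\ell(x)\neq\bot$ and $x\in W_{\ell,d}$.
Hence there are $n$ and $c$ with $\sigma_{\ell,n}(x)=c$ and $x\in U_{\ell,n,c,d}$.
Since $\rho_{\ell,n}(x)=(c,d)$, the maps $\rho_{\ell,n}$ form a stash for the given
covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
By Proposition~\ref{prop:multiplication} and induction, a $2$-$C$-space is a
$2^r$-$C$-space for every $r\in\IN$. It remains to choose $r$ with $2^r\geq m$.
\end{proof}

There is also a version in the sense of Smirnov. We call $X$ an
\emph{$S$-$m$-$C$-space} if in Definition~\ref{def:hC}, with constant bound $m$,
finitely many of the $\VV_n$ can be made to cover $X$. This corresponds to stashes in
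which all but finitely many maps are constantly $\bot$. If $(\eta_\ell)_\ell$ and each
row $(\sigma_{\ell,n})_n$ in the proof above are of this kind, then so is
$(\rho_{\ell,n})_{\ell,n}$. We obtain the following.

\begin{cor}[Smirnov's version]
Every $S$-$2$-$C$-space is an $S$-$m$-$C$-space for every $m\geq2$.
\end{cor}

\section{Cohomological Obstructions to Stashing}
\label{sec:obstructions}

We now need a way to show that a sequence of covers has no stash, even after many open
sets have been removed from the space. All spaces in this section are locally compact,
separable and metrizable. By $H^*$ we denote \v{C}ech cohomology with coefficients in
$\IF_2$, and by $H_c^*(T)$ the reduced cohomology of the one-point compactification of
$T$. For compact $T$ the two agree. We use the following standard properties
(see \cite{Spa66,SE62}).

\begin{fact}[Cohomology]
\label{fact:cohomology}\
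\begin{enumerate}
\item On compacta $H^*$ satisfies the K\"unneth formula and is continuous: it turns
inverse limits, in particular decreasing intersections, into direct limits.
\item For closed $A\In T$ there is a long exact sequence
\[
\dots\to H_c^d(T\setminus A)\to H_c^d(T)\to H_c^d(A)\to H_c^{d+1}(T\setminus A)\to\dots
\]
\item $H_c^*(T\times[0,1))=0$ and $H_c^d(T\times\IR^k)\cong H_c^{d-k}(T)$.
\item The Steenrod squares $\Sq^i$ are additive and natural, commute with the maps in
(2) and (3), satisfy the Cartan formula, and vanish on classes of degree less than $i$.
For a class $a$ of degree $1$ we have $\Sq^0a=a$ and $\Sq^1a=a^2$.
\item If a compactum $X$ is covered by open sets $G_1,\dots,G_N$ and $x_l\in H^*(X)$
vanishes on all compact subsets of $G_l$ for each $l$, then $x_1\cdots x_N=0$.
\end{enumerate}
\end{fact}

For (5) one shrinks the cover to a closed cover and multiplies relative classes. We
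also recall that $H^*(\RP^n)=\IF_2[a]/(a^{n+1})$ with $a$ of degree $1$.

\begin{defi}[Cup-essential sequences]
A sequence of continuous maps $\pi_l:X\to\RP^{n_l}$ on a compactum $X$ is called
\emph{cup-essential} if $\pi_1^*(a)\cdots\pi_N^*(a)\neq0$ for all $N\in\IN$.
\end{defi}

\begin{lem}[Cup products]
\label{lem:cup}
If a compactum $X$ has a cup-essential sequence $\pi_l:X\to\RP^{n_l}$ and $g$ is a bound
with $g(l)>n_l$ for all $l$, then $X$ is not a $g$-$C$-space.
\end{lem}
\begin{proof}
Let $\UU_l$ consist of the preimages under $\pi_l$ of the $n_l+1$ standard affine
charts. Suppose that there are families $\VV_l$ as in Definition~\ref{def:hC}. Then
finitely many of the sets $G_l:=\bigcup\VV_l$ cover $X$. A compact subset of $G_l$ is
a finite disjoint union of compact sets, each of which is mapped by $\pi_l$ into a
contractible chart. Hence $\pi_l^*(a)$ vanishes on it. By
Fact~\ref{fact:cohomology}(5) the sequence $(\pi_l)$ is not cup-essential, a
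contradiction.
\end{proof}

For a class $x$ of degree $d$ and $t\geq0$ we write $\Sq_tx:=\Sq^{d-t}x$, which is
understood to be zero for $t>d$.

\begin{defi}[Flatness and patterns]
A space $T$ is called \emph{$k$--flat} if $\Sq_t$ vanishes on $H_c^*(T)$ for all
$0\leq t<k$. We say that $T$ \emph{has pattern} $(r_1,\dots,r_p)$ if there are closed
sets $\emptyset=T_0\In T_1\In\dots\In T_p=T$ such that $T_q\setminus T_{q-1}$ is
$r_q$--flat for $q=1,\dots,p$.
\end{defi}

The empty space has every pattern, including the empty one. We denote the
concatenation of patterns by juxtaposition.

\begin{lem}[Patterns]
\label{lem:patterns}\
\begin{enumerate}
\item If $A\In T$ is closed, $A$ has pattern $u$ and $T\setminus A$ has pattern $w$,
then $T$ has pattern $uw$.
\item A finite topological sum of spaces with pattern $w$ has pattern $w$.
\item If $T$ has pattern $(r_1,\dots,r_p)$ and $0\leq t_q<r_q$ for all $q$, then
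$\Sq_{t_p}\cdots\Sq_{t_1}$ vanishes on $H_c^*(T)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We continue the chain for $A$ by the unions of $A$ with the members of the chain
for $T\setminus A$. These unions are closed in $T$.

(2) We take the sum of the chains term by term. A finite sum of $r$--flat spaces is
$r$--flat, as its cohomology is the direct sum of the cohomologies.

(3) We use induction on $p$. For $p=0$ the space is empty. For $p>0$ and
$x\in H_c^d(T)$, the class $\Sq_{t_1}x$ restricts to zero on $T_1$. Hence it is the
image of a class in $H_c^*(T\setminus T_1)$. The space $T\setminus T_1$ has pattern
$(r_2,\dots,r_p)$, so $\Sq_{t_p}\cdots\Sq_{t_2}$ annihilates this class and its image.
\end{proof}

By (2), the length of a pattern does not depend on the number of summands. This is
what will let us carry out infinitely many tasks at a finite cost. The flat spaces
that we encounter are of the following form.

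\begin{lem}[Slabs]
\label{lem:slabs}
For continuous $\varphi_1,\dots,\varphi_k:Y\to\IR$ the space
\[
T:=\{(y,v)\in Y\times[-2,2]^k:(\forall i)\;|\varphi_i(y)-v_i|<1\}
\]
is $k$--flat.
\end{lem}
\begin{proof}
For $0\leq q\leq k$ let $T^q$ be the closed set of those $(y,v)\in T$ with
$|\varphi_i(y)|\leq1$ for all $i\leq q$. On $T^{q-1}\setminus T^q$ we have
$1<|\varphi_q(y)|<3$, and $v_q$ ranges over $(\varphi_q(y)-1,2]$ or over
$[-2,\varphi_q(y)+1)$, according to the sign of $\varphi_q(y)$. Rescaling $v_q$ shows
that $T^{q-1}\setminus T^q$ is homeomorphic to the product of a locally compact space
with $[0,1)$. By Fact~\ref{fact:cohomology}(2) and (3), restriction from $T=T^0$ to
$T^k$ is therefore an isomorphism on $H_c^*$.

The map $(y,v)\mapsto(y,v-\varphi(y))$ identifies $T^k$ with $Y'\times(-1,1)^k$, where
$Y':=\{y:(\forall i)\;|\varphi_i(y)|\leq1\}$. Thus $H_c^d(T)\cong H_c^{d-k}(Y')$,
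compatibly with all $\Sq^i$. For $t<k$ we have $d-t>d-k$, so $\Sq^{d-t}$ vanishes on
this group.
\end{proof}

Finally, we compute $\Sq_t$ on the polynomial ring $\IF_2[a_1,\dots,a_N]$ with
generators of degree $1$. The \emph{least exponent} of a non-zero polynomial is the
lexicographically least $e=(e_1,\dots,e_N)$ such that
$a^e=a_1^{e_1}\cdots a_N^{e_N}$ occurs in it.

\begin{lem}[Doubling a tail]
\label{lem:doubling}
Let $P\neq0$ be a homogeneous polynomial with least exponent $e$, let $s\leq N$ and
$t:=e_1+\dots+e_s$. Then $\Sq_tP$ is non-zero and has least exponent
$(e_1,\dots,e_s,2e_{s+1},\dots,2e_N)$.
\end{lem}
\begin{proof}
Let $d$ be the degree of $P$. For a monomial $a^f$ of $P$ the Cartan formula gives
\[
\Sq_t(a^f)=\sum_u\ \prod_{l=1}^N\binom{f_l}{u_l}\;a^{f+u},
\]
where $u$ ranges over the vectors with $0\leq u_l\leq f_l$ and $\sum_lu_l=d-t$. For
the restrictions to the first $s$ entries we have $(f+u)|_s\geq f|_s\geq e|_s$
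lexicographically. Equality holds throughout exactly if $u|_s=0$ and $f|_s=e|_s$. In
this case $\sum_{l>s}u_l=d-t=\sum_{l>s}f_l$, which forces $u_l=f_l$ for all $l>s$.
Hence each $f$ with $f|_s=e|_s$ contributes exactly one term whose exponent starts
with $e|_s$. This term has coefficient $1$ and exponent
$(e_1,\dots,e_s,2f_{s+1},\dots,2f_N)$. These exponents are distinct for distinct $f$,
and the least of them comes from $f=e$.
\end{proof}

\section{Compacta with Prescribed Stashes}
\label{sec:construction}

In this section we construct an $h$-$C$ compactum with a cup-essential sequence. We
start from a product of projective spaces and intervals. The interval coordinates
serve as thresholds that define candidates for stashes, and we remove the points at
which these candidates fail.

We fix a bound $h$ and integers $0=s_0<s_1<s_2<\dots$. Starting with $d_0:=1$, we
define for $j\in\IN$, in this order,
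\begin{align*}
k_j&:=s_jd_{j-1}+1,\\
I_j&:=\text{the set of the first $k_j$ elements of }
\IN\setminus(\{1\}\cup I_1\cup\dots\cup I_{j-1}),\\
R_j&:=\prod_{i\in I_j}(h(i)-1),\\
d_j&:=d_{j-1}\cdot2^{3^{j-1}R_j}.
\end{align*}
The sequences $(k_j)$ and $(d_j)$ are strictly increasing. We put $n_l:=d_j$ for
$s_j<l\leq s_{j+1}$ and $j\geq0$, and we let
\[
E:=\prod_{l\in\IN}\RP^{n_l}\times[-2,2]^\IN.
\]
The coordinates of the last factor are called \emph{cube coordinates}, and we also
regard them as functions on $E$. A function on $E$ \emph{ignores} a set $F$ of cube
coordinates if its value does not change when only coordinates in $F$ are changed. It
is \emph{finitary} if it ignores a cofinite set of cube coordinates. We apply both
terms to subsets of $E$ via their characteristic functions.

By the Stone--Weierstra\ss{} theorem there is a countable set $\DD$ of finitary
continuous functions $E\to\IR$ that is uniformly dense among all continuous functions.
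Let $(f_j)_{j\in\IN}$ be a sequence in $\DD$ in which every member of $\DD$ occurs
infinitely often.

A \emph{task of level $j$} is a family $(\varphi_{i,c})$ of members of $\DD$, indexed
by $i\in I_j$ and $c\in[h(i)-1]$. We enumerate the tasks of all levels and identify
them with their numbers $\tau\in\IN$. Task $\tau$ has level $j(\tau)$ and consists of
functions $\varphi^\tau_{i,c}$. We assign to it the interval
$J_\tau:=(2^{-\tau},2^{1-\tau})$. These intervals are pairwise disjoint.

By recursion on $\tau$ we define finitary sets $O_\tau\In E$. Let $j:=j(\tau)$. We
choose distinct cube coordinates $v^\tau_{i,c}$ for $i\in I_j$ and $c\in[h(i)-1]$ such
that the set $F_\tau$ of these coordinates satisfies the following condition:
\begin{equation}
\label{eq:fresh}
F_\tau\text{ is ignored by }f_1,\dots,f_j,\text{ by all }\varphi^\tau_{i,c},
\text{ and by all }O_\rho\text{ with }\rho<\tau.
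\end{equation}
This is possible since only finitely many finitary objects are involved. We put
$\delta^\tau_{i,c}:=\varphi^\tau_{i,c}-v^\tau_{i,c}$ and
\begin{align*}
D^\tau_{i,c}&:=\{x\in E:|\delta^\tau_{i,c}(x)|<1\text{ and }
(\forall b<c)\;\delta^\tau_{i,b}(x)\leq-1\},\\
O_\tau&:=f_j^{-1}(J_\tau)\cap\bigcap_{i\in I_j}\ \bigcup_{c<h(i)}D^\tau_{i,c}.
\end{align*}
For fixed $\tau$ and $i$ the sets $D^\tau_{i,c}$ are pairwise disjoint, and for every
$c_0<h(i)$ we have
\begin{equation}
\label{eq:open}
\bigcup_{c\leq c_0}D^\tau_{i,c}=
\bigcup_{c\leq c_0}\{x\in E:|\delta^\tau_{i,c}(x)|<1\text{ and }
(\forall b<c)\;\delta^\tau_{i,b}(x)<1\}.
\end{equation}
Indeed, a point $x$ of the right-hand side lies in $D^\tau_{i,b}$ for the least $b$
with $\delta^\tau_{i,b}(x)>-1$. The sets in \eqref{eq:open} are open, and hence so is
$O_\tau$. For a set $S$ of tasks we write $O_S:=\bigcup_{\tau\in S}O_\tau$. Our
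compactum is
\[
X:=E\setminus O_\IN.
\]

\begin{prop}[Existence of stashes]
\label{prop:hC}
$X$ is an $h$-$C$-space.
\end{prop}
\begin{proof}
Let $(U_{i,c})_c$ be an $[h(i)]$--cover of $X$ for each $i\in\IN$. We shrink it to a
closed cover $(A_{i,c})_c$. By Urysohn's lemma and density there are
$\varphi_{i,c}\in\DD$ with $\varphi_{i,c}>3$ on $A_{i,c}$ and $\varphi_{i,c}<-3$ on
$X\setminus U_{i,c}$.

Suppose that continuous thresholds $\theta_{i,c}:X\to[-2,2]$ are given for $c<h(i)$.
For $c<h(i)$ we define
\begin{align*}
V_{i,c}&:=\{x\in X:\varphi_{i,c}(x)>\theta_{i,c}(x)\text{ and }
(\forall b<c)\;\varphi_{i,b}(x)<\theta_{i,b}(x)\},\\
V_{i,h(i)}&:=\{x\in X:(\forall b<h(i))\;\varphi_{i,b}(x)<\theta_{i,b}(x)\}.
\end{align*}
For fixed $i$ these sets are open and pairwise disjoint. For $c<h(i)$ we have
$V_{i,c}\In U_{i,c}$, since $\varphi_{i,c}>-2$ on $V_{i,c}$. The set $V_{i,h(i)}$
misses all $A_{i,b}$ with $b<h(i)$, so it is contained in $A_{i,h(i)}\In U_{i,h(i)}$.
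It remains to choose the thresholds such that the sets $V_{i,c}$ together cover $X$.

We choose distinct levels $j_b$ with $f_{j_b}=\varphi_{1,b}$ for $b<h(1)$. Let $\tau_b$
be the task of level $j_b$ that consists of the $\varphi_{i,c}$ with $i\in I_{j_b}$
and $c<h(i)$. We let $\theta_{1,b}$ be a constant in $J_{\tau_b}$, and we let
$\theta_{i,c}:=v^{\tau_b}_{i,c}$ for $i\in I_{j_b}$. All other thresholds are $0$.
This is well-defined, as the sets $I_{j_b}$ are pairwise disjoint and do not
contain~$1$.

Suppose that $x\in X$ lies in no $V_{i,c}$. Then for each $i$ there is a $c_i<h(i)$
with
\[
\varphi_{i,c_i}(x)=\theta_{i,c_i}(x)\quad\text{and}\quad
(\forall c<c_i)\;\varphi_{i,c}(x)<\theta_{i,c}(x).
\]
Let $b:=c_1$ and $\tau:=\tau_b$. For $i=1$ we obtain $f_{j_b}(x)\in J_\tau$. For
$i\in I_{j_b}$ we obtain $x\in\bigcup_cD^\tau_{i,c}$ by \eqref{eq:open}. Thus
$x\in O_\tau$, which contradicts $x\in X$.
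\end{proof}

Next we determine patterns for the sets that have been removed.

\begin{lem}[One task]
\label{lem:one-task}
Let $\tau$ be a task of level $j$ and let $Y\In E$ be a locally closed set that ignores
$F_\tau$. Then $Y\cap O_\tau$ has the pattern $u_j:=(k_j,\dots,k_j)$ of length $R_j$.
\end{lem}
\begin{proof}
The set $Y\cap O_\tau$ is the disjoint union of the $R_j$ pieces
\[
Y\cap f_j^{-1}(J_\tau)\cap\bigcap_{i\in I_j}D^\tau_{i,c_i},
\qquad(c_i)\in\prod_{i\in I_j}[h(i)-1].
\]
We order the tuples $(c_i)$ lexicographically. An initial segment of this order is
downwards closed in the componentwise order. By \eqref{eq:open}, the union of the
corresponding pieces is therefore open in $Y\cap O_\tau$. Hence the final segments
yield a chain of closed sets whose differences are the pieces.

We fix one tuple $(c_i)$ and consider the $k_j$ coordinates $v^\tau_{i,c_i}$ with
$i\in I_j$. By \eqref{eq:fresh} they are ignored by the functions
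$\varphi^\tau_{i,c_i}$ and by the locally closed set
\[
Y\cap f_j^{-1}(J_\tau)\cap
\{x:(\forall i\in I_j)(\forall b<c_i)\;\delta^\tau_{i,b}(x)\leq-1\}.
\]
The piece is obtained from this set by imposing
$|\varphi^\tau_{i,c_i}-v^\tau_{i,c_i}|<1$ for all $i\in I_j$. Hence it is $k_j$--flat
by Lemma~\ref{lem:slabs}.
\end{proof}

For $L\in\IN$ we let $w_{L+1}$ be the empty pattern, and for $j=L,\dots,1$ we put
\[
w_j:=w_{j+1}\,w_{j+1}\,u_j\,w_{j+1}.
\]
For $j\leq L$ the number $k_j$ occurs exactly $3^{j-1}R_j$ times in $w_1$. This count
does not depend on $L$.

\begin{lem}[Many tasks]
\label{lem:many-tasks}
Let $1\leq j\leq L+1$ and let $S$ be a finite set of tasks with levels in
$\{j,\dots,L\}$. Let $Y\In E$ be a locally closed set that ignores $F_\rho$ for all
$\rho\in S$. Then $Y\cap O_S$ has pattern $w_j$.
\end{lem}
\begin{proof}
We use downward induction on $j$. For $j=L+1$ the set $S$ is empty. Let $j\leq L$, let
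$S_0$ be the set of tasks of level $j$ in $S$, and let $S':=S\setminus S_0$. We put
\[
Y_\tau:=Y\cap f_j^{-1}(J_\tau)\text{ for }\tau\in S_0,\qquad
Y_*:=Y\setminus\bigcup_{\tau\in S_0}Y_\tau.
\]
These sets are locally closed. They ignore $F_\rho$ for all $\rho\in S$ by
\eqref{eq:fresh}, since $j(\rho)\geq j$.

The set $Y_*\cap O_S=Y_*\cap O_{S'}$ is closed in $Y\cap O_S$, and it has pattern
$w_{j+1}$ by the induction hypothesis. Its complement is the topological sum of the
sets $Y_\tau\cap O_S$, since the $J_\tau$ are open and pairwise disjoint. By
Lemma~\ref{lem:patterns}(1) and (2) it suffices to show that each summand has pattern
$w_{j+1}u_jw_{j+1}$.

We fix $\tau\in S_0$ and let $S^-:=\{\rho\in S':\rho<\tau\}$ and
$S^+:=\{\rho\in S':\rho>\tau\}$. The set $Y_\tau$ misses $O_\rho$ for all
$\rho\in S_0\setminus\{\tau\}$. Hence $Y_\tau\cap O_S$ is the disjoint union of
\begin{align*}
T_1&:=\bigl(Y_\tau\setminus(O_{S^-}\cup O_\tau)\bigr)\cap O_{S^+},\\
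T_2&:=(Y_\tau\setminus O_{S^-})\cap O_\tau,\\
T_3&:=Y_\tau\cap O_{S^-}.
\end{align*}
Here $T_1$ is closed in $Y_\tau\cap O_S$ and $T_2$ is closed in $T_2\cup T_3$. By
\eqref{eq:fresh}, the locally closed set $Y_\tau\setminus(O_{S^-}\cup O_\tau)$ ignores
$F_\rho$ for all $\rho\in S^+$, and $Y_\tau\setminus O_{S^-}$ ignores $F_\tau$. Thus
$T_1$ and $T_3$ have pattern $w_{j+1}$ by the induction hypothesis, and $T_2$ has
pattern $u_j$ by Lemma~\ref{lem:one-task}. Now Lemma~\ref{lem:patterns}(1) yields the
claim.
\end{proof}

The dimensions $n_l$ were chosen so that the projective spaces can accommodate all the
doublings that the pattern $w_1$ requires.

\begin{prop}[Survival of cup products]
\label{prop:essential}
The projections $\pi_l:X\to\RP^{n_l}$ form a cup-essential sequence.
\end{prop}
\begin{proof}
Let $a_l\in H^1(E)$ be the generator that comes from the $l$--th projective space. By
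Fact~\ref{fact:cohomology}(1) we have
\[
H^*(E)=\IF_2[a_1,a_2,\dots]/(a_l^{n_l+1}:l\in\IN).
\]
Suppose that $a_1\cdots a_N$ vanishes on $X$. By continuity it vanishes on
$E\setminus O_S$ for some finite set $S$ of tasks. Let $L\in\IN$ be an upper bound on
their levels. Increasing $N$ preserves the vanishing, so we can assume $N\geq s_L$. By
exactness, $a_1\cdots a_N$ is the image of a class in $H_c^N(O_S)$. By
Lemma~\ref{lem:many-tasks} with $Y=E$, the space $O_S$ has pattern $w_1$, which we
write as $(k_{j_1},\dots,k_{j_p})$.

We define homogeneous polynomials $P_0,\dots,P_p\in\IF_2[a_1,\dots,a_N]$, starting with
$P_0:=a_1\cdots a_N$. If $P_{q-1}$ has least exponent $e$, then we let
\[
t_q:=e_1+\dots+e_{s_{j_q}}\quad\text{and}\quad P_q:=\Sq_{t_q}P_{q-1}.
\]
By Lemma~\ref{lem:doubling} we have $P_q\neq0$, and the least exponent of $P_q$ arises
from $e$ by doubling the entries $e_l$ with $l>s_{j_q}$.

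If $s_j<l\leq s_{j+1}$, then the $l$--th entry is doubled only in steps $q$ with
$j_q\leq j$. There are at most $\sum_{i=1}^j3^{i-1}R_i$ such steps. As the entry starts
at $1$, it never exceeds $d_j=n_l$. This has two consequences. Firstly, the monomial of
$P_p$ with the least exponent is non-zero in $H^*(E)$. Since the non-zero monomials
form a basis, $P_p\neq0$ in $H^*(E)$. Secondly,
\[
t_q\leq s_{j_q}d_{j_q-1}<k_{j_q}\quad\text{for all }q.
\]
By Lemma~\ref{lem:patterns}(3) the operation $\Sq_{t_p}\cdots\Sq_{t_1}$ therefore
vanishes on $H_c^*(O_S)$. Hence it annihilates $a_1\cdots a_N$ in $H^*(E)$, which means
$P_p=0$ in $H^*(E)$. This is a contradiction.
\end{proof}

\section{Growth Rates and a Phase Transition}
\label{sec:transition}

The sequence $(s_j)$ is still at our disposal. For the constant bound $2$ we can use it
to make the dimensions $n_l$ grow as slowly as we wish.

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
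Suppose that (3) holds. Then there is an $m$ such that $\{n:g(n)\leq m\}$ is infinite.
We apply Theorem~\ref{thm:collapse} to the covers with these indices and choose
$\VV_n:=\emptyset$ for all other $n$. This proves (1). Clearly, (1) implies~(2).

Now suppose that (3) fails, i.e., $g$ tends to infinity. We apply the construction of
Section~\ref{sec:construction} to the constant bound $h=2$. Then $R_j=1$ for all $j$,
and hence
\[
d_j=2^{(3^j-1)/2},
\]
independently of the sequence $(s_j)$. We can therefore choose $0<s_1<s_2<\dots$ such
that $g(l)>d_j$ for all $l>s_j$. For $j=0$ this inequality holds as well, since
$d_0=1$. It follows that $g(l)>n_l$ for all $l$. The compactum $X$ is weakly
infinite-dimensional by Proposition~\ref{prop:hC}. It is not a $g$-$C$-space by
Proposition~\ref{prop:essential} and Lemma~\ref{lem:cup}. Hence (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
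We apply the construction to $h$ and $s_j:=j$, and we let $g(l):=\max\{h(l),n_l+1\}$.
Then $X$ is an $h$-$C$-space by Proposition~\ref{prop:hC}, and it is not a
$g$-$C$-space by Proposition~\ref{prop:essential} and Lemma~\ref{lem:cup}.
\end{proof}

Iterating Theorem~\ref{thm:hierarchy} gives the kind of chain that the constant bounds
fail to provide.

\begin{cor}[An infinite chain]
There are bounds $h_1\leq h_2\leq\dots$ such that the classes of $h_i$-$C$ compacta are
strictly decreasing.
\end{cor}

\section{Light Maps and Roots of Binary Forms}
\label{sec:light}

A cup-essential sequence of maps into projective lines witnesses strong
infinite-dimensionality by Lemma~\ref{lem:cup}. We show that every cup-essential
sequence gives rise to such a sequence on a closed subset of a light preimage. To this
end we regard $\RP^n$ as the space of non-zero real homogeneous polynomials of degree
$n$ in two variables, up to scalar multiples. For $n\geq1$ such a form has at least one
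and at most $n$ roots in $\CP^1\supseteq\RP^1$.

\begin{prop}[Adjoining roots]
\label{prop:roots}
Let $X$ be a compactum with a cup-essential sequence $\pi_l:X\to\RP^{n_l}$. Then
\[
Z:=\{(x,(z_l))\in X\times(\CP^1)^\IN:(\forall l)\;z_l\text{ is a root of }\pi_l(x)\}
\]
is a strongly infinite-dimensional compactum, and the projection $Z\to X$ is
surjective, open and light.
\end{prop}
\begin{proof}
The set $Z$ is closed and hence compact. Each fiber of the projection is a product of
non-empty finite sets, so it is non-empty and zero-dimensional. The basic open subset
of $Z$ given by $x\in U$ and $z_l\in W_l$ for $l\leq N$ has the image
\[
\{x\in U:(\forall l\leq N)\;\pi_l(x)\text{ has a root in }W_l\}.
\]
This set is open, because complex roots depend continuously on the coefficients.

Let $K:=X\times(\RP^1)^\IN$ and $Z':=Z\cap K$. Weak infinite-dimensionality is inherited
by closed subspaces, so it suffices to show that $Z'$ is strongly infinite-dimensional.
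Let $a_l,b_l\in H^1(K)$ be the pullbacks of the generators under $\pi_l$ and under the
$l$--th projection to $\RP^1$, respectively. Then $b_l^2=0$. Let $G_l\In K$ be the open
set on which $z_l$ is not a root of $\pi_l(x)$, and let
$Z_N:=K\setminus(G_1\cup\dots\cup G_N)$. Then $Z'=\bigcap_NZ_N$.

Evaluation of a form of degree $n$ is linear in the form and homogeneous of degree $n$
in the argument. It therefore defines a section of the real line bundle
$\gamma_n^*\otimes(\gamma_1^*)^{\otimes n}$ over $\RP^n\times\RP^1$, where $\gamma_n$
and $\gamma_1$ are the tautological bundles of the two factors. For $n=n_l$ the
pullback of this bundle to $K$ has first Stiefel--Whitney class $a_l+n_lb_l$, and the
section has no zero on $G_l$. Hence $a_l+n_lb_l$ vanishes on all compact subsets of
$G_l$.

Suppose that $b_1\cdots b_N$ vanishes on $Z'$. By continuity it vanishes on $Z_M$ for
some $M\geq N$. Then $b_1\cdots b_M$ vanishes on $Z_M$ and, again by continuity, on a
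closed neighborhood of $Z_M$ in $K$. The interior of this neighborhood and the sets
$G_1,\dots,G_M$ cover $K$. By Fact~\ref{fact:cohomology}(5) and $b_l^2=0$ we obtain
\[
0=b_1\cdots b_M\prod_{l=1}^M(a_l+n_lb_l)=b_1\cdots b_M\,a_1\cdots a_M
\]
in $H^*(K)$. But the right-hand side is non-zero by the K\"unneth formula, since
$(\pi_l)$ is cup-essential. Thus the projections $Z'\to\RP^1$ form a cup-essential
sequence, and $Z'$ is not a $2$-$C$-space by Lemma~\ref{lem:cup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
By Propositions~\ref{prop:hC} and~\ref{prop:essential}, applied to $h$ and $s_j:=j$,
there is an $h$-$C$ compactum with a cup-essential sequence.
Proposition~\ref{prop:roots} provides the required map onto it.
\end{proof}

In particular, ``countable'' cannot be replaced by ``zero-dimensional'' in
Fact~\ref{fact:preimages}(2), not even for open maps.

\section{Conclusions}

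Reading covering properties as statements about stashing shows that Fedorchuk's classes
of $m$-$C$-spaces form a single class. A bound on the size of the covers defines this
same class precisely if it is bounded on an infinite set. Every other bound defines a
class of compacta that lies strictly between the weakly infinite-dimensional compacta
and the $C$-compacta. None of the properties $h$-$C$ forces light preimages to be weakly
infinite-dimensional.

We have not determined for which pairs of bounds $g,h$ that tend to infinity every
$h$-$C$ compactum is a $g$-$C$-space. The bound $g$ obtained for
Theorem~\ref{thm:hierarchy} grows much faster than $h$, and it would be interesting to
know how small this gap can be made.

\end{document}
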